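\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{Fact}[theo]{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jz}{\mathfrak{j}}

\title{The longest tenure of a favourite site of the simple random walk on the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\beta(n)$ be the length of the longest period before time $n$ during which one fixed site
remains a most visited site of the simple random walk on $\Z$. Erd\H{o}s and R\'ev\'esz asked for
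the limit behaviour of $\beta(n)$. We show that $\beta(n)/n$ converges in law and that, almost surely,
\[
\liminf_{n\to\infty}\frac{\log\log n}{n}\,\beta(n)=\gamma,\qquad
\liminf_{n\to\infty}\frac{(\log\log n)^2}{n}\,\big(n-\beta(n)\big)=4\jz^2 .
\]
Here $\gamma=0.85403\ldots$ is the Cs\'aki--Erd\H{o}s--R\'ev\'esz constant of the longest excursion,
and $\jz$ is the first positive zero of the Bessel function $J_0$.
\end{abstract}

\section{Introduction}

\subsection{Favourite sites of the simple random walk}

Let $(S_n)_{n\geq0}$ be a simple symmetric random walk on $\Z$ with $S_0=0$. For $x\in\Z$ and real
$s\geq 0$, put
\[
\xi(x,s):=\#\{0\leq k\leq s;\;S_k=x\},\qquad \xi^*(s):=\max_{x\in\Z}\xi(x,s).
\]
The elements of $\V(n):=\{x\in\Z;\;\xi(x,n)=\xi^*(n)\}$ are the \emph{favourite sites} at time $n$.

They were introduced by P.~Erd\H{o}s and P.~R\'ev\'esz \cite{ER84} and by R.~Bass and P.~Griffin
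\cite{BG85}. The latter proved that favourite sites escape to infinity, and the exponent of the
logarithmic correction in the rate of escape was found by M.~Lifshits and Z.~Shi \cite{LS04} and
R.~Bass \cite{Bas13}. B.~T\'oth \cite{Tot01} showed that $\#\V(n)\leq3$ eventually, and J.~Ding and
J.~Shen \cite{DS18} that $\#\V(n)=3$ infinitely often. Large values and large jumps of the favourite
sites are treated in \cite{CS98} and \cite{CRS00}, and higher dimensions in \cite{HLOZ24}.

Much of this work answers questions from a list drawn up by Erd\H{o}s and R\'ev\'esz
\cite{ER84,ER87}, which is reproduced in \cite[pp.~130--131]{Rev90} and surveyed in
\cite[Section~3]{ST00}. One question on that list is how long a site can remain favourite. Precisely,
they ask for the limit behaviour of the \emph{longest tenure}
\begin{equation}\label{DefBeta}
\beta(n):=\max\Big\{j-i;\;0\leq i\leq j\leq n,\;\bigcap_{k=i}^{j}\V(k)\neq\varnothing\Big\}.
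\end{equation}
We are not aware of any earlier result on $\beta(n)$. We determine its limit in law and both of its
almost sure envelopes.

\subsection{Local times at return times}

Let $B$ be a standard Brownian motion with usual filtration $(\mathcal F_t)$ and jointly continuous
occupation densities $L^x_t$. Set
\[
L^*_t:=\max_{x\in\R}L^x_t,\qquad \tau^x_h:=\inf\{t;\;L^x_t>h\},\qquad \tau_h:=\tau^0_h .
\]

\begin{Fact}[Ray--Knight theorem, see {\cite[Chapter XI]{RY99}}]\label{FactRK}
Let $h,\delta>0$. The four processes
\[
(L^{y}_{\tau_h})_{y\geq0},\quad(L^{-y}_{\tau_h})_{y\geq0},\quad
(L^{y}_{\tau_{h+\delta}}-L^{y}_{\tau_h})_{y\geq0},\quad
(L^{-y}_{\tau_{h+\delta}}-L^{-y}_{\tau_h})_{y\geq0}
\]
are independent Feller diffusions $\mathrm dY=2\sqrt Y\,\mathrm dW$, started from
$h,h,\delta,\delta$ respectively.
\end{Fact}

A similar decomposition appears in the method by which A.~Kagan \cite{Kag24} studies the genealogy of the range of
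a diffusive walk on a Galton--Watson tree. There, the walk is stopped at a return time and its local
times are read in two ways. They are a sum of i.i.d.\ fields, one for each excursion, and they are a
branching process in space with a Feller diffusion as scaling limit. On the line both descriptions are
classical, and no theorem of \cite{Kag24} is needed. We use the branching description to show that a
site cannot keep the lead while its local time grows. We use the additive description, and the symmetry
of a sum in its terms, to estimate the probability that all tenures are short.

\subsection{The limit law of the longest tenure}

For a non-decreasing function $f$ and $\delta\geq0$, define
\[
\Phi_\delta(f,t):=\sup\{v-u;\;0\leq u\leq v\leq t,\;f(v)-f(u)\leq\delta\},\qquad
\Phi(f,t):=\Phi_0(f,t).
\]
An interval on which $f$ is constant is called a \emph{plateau} of $f$. Let
\[
F_t:=\Phi(L^*,t)
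\]
be the length of the longest plateau of $L^*$ in $[0,t]$. By scaling, $F_t$ has the law of $tF_1$.

\begin{theo}\label{ThLaw}
The walk $S$ and the Brownian motion $B$ can be defined on one probability space in such a way that
\begin{equation}\label{StrongApprox}
\beta(n)=F_n+O\big(n(\log n)^{-1/10}\big)\quad\text{almost surely.}
\end{equation}
In particular, $\beta(n)/n$ converges in law to $F_1$.
\end{theo}

Let $\jz=2.4048\ldots$ be the first positive zero of $J_0$, and let $\gamma=0.85403\ldots$ be the
positive root of
\begin{equation}\label{DefGamma}
\sum_{k\geq1}\frac{\gamma^k}{k!\,(2k-1)}=1 .
\end{equation}
These two constants govern the two tails of the limit law.

\begin{theo}\label{ThTails}
For every $x>0$ we have $\P(F_1\leq x)\geq e^{-\gamma/x}$. Moreover
\begin{align}
\lim_{x\downarrow0}\;x\log\P(F_1\leq x)&=-\gamma,\label{LowerTail}\\
\lim_{x\downarrow0}\;\sqrt x\,\log\P(F_1\geq1-x)&=-2\jz.\label{UpperTail}
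\end{align}
\end{theo}

\subsection{Laws of the iterated logarithm}

Let $e(n):=\sup\{j\geq n;\;\bigcap_{k=n}^j\V(k)\neq\varnothing\}$ be the time at which the last of
the tenures in progress at time $n$ ends.

\begin{theo}\label{ThLIL}
Almost surely,
\begin{align}
\liminf_{n\to\infty}\frac{\log\log n}{n}\,\beta(n)&=\gamma,\label{LIL1}\\
\liminf_{n\to\infty}\frac{(\log\log n)^2}{n}\,\big(n-\beta(n)\big)&=4\jz^2,\label{LIL2}\\
\limsup_{n\to\infty}\frac{e(n)}{n(\log\log n)^2}&=\frac1{4\jz^2}.\label{LIL3}
\end{align}
\end{theo}

\begin{remark}[Comparison with the longest excursion]
E.~Cs\'aki, P.~Erd\H{o}s and P.~R\'ev\'esz \cite{CER85} proved \eqref{LIL1}, with the same constant,
for the length of the longest zero-free interval of $S$ in $[0,n]$. Theirs is the earlier result
closest to ours. The two quantities nevertheless have different limit laws. By the arcsine law, $B$ has
a zero-free interval of length $1-x$ in $[0,1]$ with probability at least of order $\sqrt x$, in
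contrast with \eqref{UpperTail}.
\end{remark}

\begin{remark}[Why the constants agree]
To keep the plateaus of $L^*$ short, the path must come back often to a favourite site. This target
moves, and one might expect a moving target to be cheaper than a fixed one. In forward time, a change
of favourite brings the target to the current position, which can only help (Lemma~\ref{Forward}). In
reversed time, it takes the target away from the current position, which can only hurt
(Lemma~\ref{Backward}). The difficulty is that the reversed target depends on the final local times,
and so on the whole path. Lemma~\ref{Symmetric} shows that this dependence gives no exponential
advantage, because it is symmetric in the pieces of the path.
\end{remark}

Section~\ref{SecPrelim} collects the results we quote and three elementary lemmas.
Theorem~\ref{ThLaw} is proved in Section~\ref{SecLaw}, Theorem~\ref{ThTails} in
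Sections~\ref{SecLower} and~\ref{SecUpper}, and Theorem~\ref{ThLIL} in Section~\ref{SecLIL}.

\section{Proofs of the results}

The letter $C$ denotes a universal constant whose value may change from line to line.

\subsection{Preliminary results}\label{SecPrelim}

Besides textbook properties of Brownian motion \cite{RY99}, we use the following.

\begin{Fact}\label{FactKnown}
\begin{enumerate}
\item[(i)] \textup{(R\'ev\'esz \cite{Rev81})} One can define $S$ and $B$ on one probability space so
that, for every $\eps>0$, $\sup_{x\in\Z}|\xi(x,n)-L^x_n|=o(n^{1/4+\eps})$ almost surely.
\item[(ii)] \textup{(\cite[Lemma 5.2]{BG85})} For $0<\rho\leq1$ and $z>0$,
\[
\P\Big(\sup_{s\leq1}\;\sup_{x,y\in[0,1],\,|x-y|\leq\rho}|L^x_s-L^y_s|\geq z\sqrt\rho\Big)
\leq C\rho^{-1}e^{-z/C}.
\]
\item[(iii)] \textup{(\cite{Kes65,Csa89})} $\log\P(L^*_1>z)\sim-z^2/2$ as $z\to\infty$.
\item[(iv)] \textup{(\cite{CF86})} $\log\P(L^*_1<z)\sim-2\jz^2/z^2$ as $z\downarrow0$.
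\end{enumerate}
\end{Fact}

For a finite set $A\subset\R$ containing $0$, write $L^A_t:=\max_{a\in A}L^a_t$. Let $f$ be one of the
processes $L^*$, $L^A$, $\xi^*$. For $h\in\R$ and a finite stopping time $\sigma$, set
\[
T(h):=\inf\{s\geq0;\;f(s)>h\},\qquad D(\sigma):=\inf\{s>\sigma;\;f(s)>f(\sigma)\}.
\]
These stopping times are finite by recurrence. We call them \emph{record times}.

At a record time $\sigma$, the local time at the current site equals $f(\sigma)$, and this site belongs
to $A$ if $f=L^A$. This is clear for the walk, and also if $\sigma=0$. Otherwise there are
$s_k\downarrow\sigma$ and sites $x_k$ (in $A$ if $f=L^A$) with
$L^{x_k}_{s_k}>f(\sigma)\geq L^{x_k}_\sigma$. The site $x_k$ is visited during $[\sigma,s_k]$, so
$x_k\to B_\sigma$, and the claim follows by continuity.

After a record time, $f$ therefore grows at least as much as the local time at the site occupied at
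that time. The strong Markov property gives, for every record time $\sigma$,
\begin{equation}\label{Record}
\P\big(f(\sigma+\eps)-f(\sigma)\leq\delta\;\big|\;\text{the past up to }\sigma\big)
\leq C\delta/\sqrt\eps .
\end{equation}
Here and in the next lemma, $\eps,\delta>0$, and we require $\delta\geq1$ if $f=\xi^*$.

\begin{lemm}\label{TwoPlateaus}
For $H\geq\delta$,
\[
\P\big(\exists\,t\geq0:\;f(t)\leq H\text{ and }\Phi_\delta(f,t)>\Phi(f,t)+2\eps\big)\leq CH\delta/\eps .
\]
\end{lemm}

\begin{proof}
On this event there are $u<v\leq t$ with $f(v)-f(u)\leq\delta$ and $v-u>\Phi(f,t)+2\eps$. Take
$h\in\delta\Z\cap[-\delta,H]$ with $h<f(u)\leq h+\delta$. Let $\sigma_1:=T(h)\leq u$ and
$\sigma_2:=D(\sigma_1+\eps)$. Since $[\sigma_1+\eps,\sigma_2)$ is a plateau,
\[
\sigma_2\wedge t\leq\sigma_1+\eps+\Phi(f,t)<v-\eps .
\]
Thus $[\sigma_1,\sigma_1+\eps]$ and $[\sigma_2,\sigma_2+\eps]$ both lie in $[\sigma_1,v]$, where
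$h\leq f\leq h+2\delta$. So $f$ grows by at most $2\delta$ on each of them. For fixed $h$, this has
probability at most $C\delta^2/\eps$, by two applications of \eqref{Record}. There are at most
$3H/\delta$ values of $h$.
\end{proof}

The constant $\gamma$ enters through the next lemma. Under $\P_x$, let $W$ be a Brownian motion started
from $x$. Put $d_s:=\inf\{u\geq s;\;W_u=0\}$, and let $\mathcal O_s$ be the event that every zero-free
interval of $W$ inside $[0,s]$ has length at most $1$.

\begin{lemm}\label{Tilt}
For every bounded stopping time $\sigma$ and every $x\in\R$,
\[
\E_x\big[e^{\gamma d_\sigma}\un_{\mathcal O_{d_\sigma}}\big]\leq1
\qquad\text{and}\qquad
\E_0\big[e^{\gamma\sigma}\un_{\mathcal O_\sigma}\big]\geq1 .
\]
\end{lemm}

\begin{proof}
Let first $x=0$ and $W=B$. The subordinator $(\tau_h)$ has L\'evy measure
$(2\pi s^3)^{-1/2}\mathrm ds$, and \eqref{DefGamma} says that
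\[
\int_0^\infty\big(e^{\gamma s}\un_{\{s\leq1\}}-1\big)s^{-3/2}\,\mathrm ds=0 .
\]
By the exponential formula, $Z_h:=e^{\gamma\tau_h}\un_{\mathcal O_{\tau_h}}$ is a martingale of mean
$1$ in the filtration $(\mathcal F_{\tau_h})$. The variable $L^0_\sigma$ is a stopping time of this
filtration, and $\tau_{L^0_\sigma}=d_\sigma$ almost surely. The stopped martingale is bounded by
$e^{\gamma(\sigma+1)}$. Hence
\begin{equation}\label{TiltEq}
\E_0\big[e^{\gamma d_\sigma}\un_{\mathcal O_{d_\sigma}}\big]=1 .
\end{equation}
Under $\P_x$, the time $d_0$ has the law of $\tau_{|x|}$. Since
$\{\tau_{|x|}\leq1\}\subset\mathcal O_{\tau_{|x|}}$,
\begin{equation}\label{Travel}
\E_x\big[e^{\gamma d_0}\un_{\{d_0\leq1\}}\big]\leq\E[Z_{|x|}]=1 .
\end{equation}
The first assertion follows from \eqref{TiltEq}, \eqref{Travel} and the strong Markov property at
$d_0$. For the second, insert the inclusion
$\mathcal O_{d_\sigma}\subset\mathcal O_\sigma\cap\{d_\sigma-\sigma\leq1\}$ in \eqref{TiltEq}, condition
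on $\mathcal F_\sigma$ and apply \eqref{Travel}.
\end{proof}

The last lemma concerns an i.i.d.\ sequence whose $j$-th term must fall in a set chosen after that term
has been seen. If the choice is symmetric in the terms seen, little is gained. The proof combines the
symmetric $\sigma$-fields familiar from de Finetti's theorem with the method of types \cite{Csi98}.

\begin{lemm}\label{Symmetric}
Let $\omega_1,\ldots,\omega_M$ be i.i.d., and let $G_1,\ldots,G_r$ be measurable sets with
$\P(\omega_1\in G_i)\leq p$ for all $i$. Give each index $j\leq M$ a deterministic colour $c_j$, using
at most $q$ colours. For each $j$, let $I_j\in\{1,\ldots,r\}$ be a measurable function of
$(\omega_1,\ldots,\omega_j)$ that is invariant under the colour-preserving permutations of
$\{1,\ldots,j\}$. Then, for every $J\subset\{1,\ldots,M\}$,
\[
\P\big(\omega_j\in G_{I_j}\text{ for all }j\in J\big)\leq2^{M+q2^r}\,p^{\#J}.
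\]
\end{lemm}

\begin{proof}
Call $\kappa_j:=\{i;\;\omega_j\in G_i\}$ the type of $j$. Let $N_j$ be the vector that counts, for each
pair (colour, type), the indices $i\leq j$ with that colour and type. Let $\pi_j$ be its probability
mass function. Let $\mathcal G_j$ be the $\sigma$-field of events that depend on
$(\omega_1,\ldots,\omega_j)$ and are invariant under colour-preserving permutations. Both $N_j$ and
$I_j$ are $\mathcal G_j$-measurable. Set
\[
E_j:=\{\omega_i\in G_{I_i}\text{ for all }i\in J,\;i\leq j\},\qquad n_j:=\#(J\cap[1,j]).
\]
We show by induction that
\begin{equation}\label{Induction}
\P(E_j\,|\,\mathcal G_j)\leq p^{n_j}/\pi_j(N_j).
\end{equation}
This is trivial for $j=0$.

By exchangeability, $\P(\kappa_j=\kappa\,|\,\mathcal G_j)$ is the proportion of type $\kappa$ among the
indices $i\leq j$ of colour $c_j$. This is a function of $N_j$, so
\begin{equation}\label{Bayes}
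\P(\kappa_j=\kappa\,|\,\mathcal G_j)=\P(\kappa_j=\kappa\,|\,N_j)
=\P(\kappa_1=\kappa)\,\frac{\pi_{j-1}(N_j-\mathbf e_{c_j,\kappa})}{\pi_j(N_j)},
\end{equation}
where $\mathbf e_{c,\kappa}$ denotes a unit vector.

Let $j\in J$. The $\sigma$-field $\mathcal G_{j-1}\vee\sigma(\omega_j)$ contains $\mathcal G_j$ and the
event $\{\omega_j\in G_{I_j}\}=\{I_j\in\kappa_j\}$. By independence, the conditional probability of
$E_{j-1}$ given this $\sigma$-field is $\P(E_{j-1}\,|\,\mathcal G_{j-1})$. The induction hypothesis and
\eqref{Bayes} give
\[
\P(E_j\,|\,\mathcal G_j)
\leq p^{n_{j-1}}\,\E\Big[\frac{\un_{\{I_j\in\kappa_j\}}}{\pi_{j-1}(N_{j-1})}\,\Big|\,\mathcal G_j\Big]
\leq\frac{p^{n_{j-1}}}{\pi_j(N_j)}\sum_{\kappa\ni I_j}\P(\kappa_1=\kappa)
\leq\frac{p^{n_j}}{\pi_j(N_j)} .
\]
For $j\notin J$, the same computation applies without the indicator. This proves \eqref{Induction}.

Finally, $\E[1/\pi_M(N_M)]$ is the number of possible values of $N_M$. This vector has at most $q2^r$
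non-negative integer coordinates with sum $M$, so it has at most $2^{M+q2^r}$ values.
\end{proof}

\subsection{Proof of Theorem \ref{ThLaw}}\label{SecLaw}

A given point is within $\eta$ of the lead at one return time with probability of order $\eta^2$.
Asking for this at two return times raises the exponent. Related Ray--Knight estimates, followed by a
transfer to the walk through Fact~\ref{FactKnown}(i), are used in \cite{BG85,Bas13}.

\begin{lemm}\label{Wedge}
Let $x\in\R$ and $0<8\eta\leq\delta\leq h$. Then
\[
\P\big(L^*_{\tau^x_h}\leq h+\eta,\;L^*_{\tau^x_{h+\delta}}\leq h+\delta+\eta\big)
\leq C\,(\eta/\delta)^{2+\frac12\sqrt{\delta/h}} .
\]
\end{lemm}

\begin{proof}
Discarding the path before its first visit to $x$ only enlarges the event, so we take $x=0$. Let $Y,Y'$
be independent Feller diffusions started from $h$ and $\delta$. By Fact~\ref{FactRK}, the probability
is the square of
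\[
P:=\P\big(Y_y\leq h+\eta\text{ and }Y_y+Y'_y\leq h+\delta+\eta\text{ for all }y\geq0\big).
\]
The planar process $U=(U^1,U^2):=(\sqrt Y,\sqrt{Y'})$ starts from $z:=(\sqrt h,\sqrt\delta)$. Let
$\zeta$ be its exit time from the disc of centre $z$ and radius $r:=\sqrt\delta/2$. This time is finite
because $Y'$ dies out. Up to $\zeta$ we have $\mathrm dU^i=\mathrm dW^i-\mathrm dy/(2U^i)$ and
$U^i\geq U^i_0/2$. By Girsanov's theorem, the law of $U$ stopped at $\zeta$ has density
\[
\prod_{i=1}^2\Big(\frac{U^i_0}{U^i_\zeta}\Big)^{1/2}
\exp\Big(-\frac38\int_0^\zeta\frac{\mathrm dy}{(U^i_y)^2}\Big)\leq2
\]
with respect to that of a stopped planar Brownian motion.

Put $b:=\eta/(2\sqrt h)$. On the event defining $P$, we have $U^1\leq\sqrt h+b$ and $|U|\leq|z|+b$.
So $U$ stays in the wedge
\[
\big\{w\in\R^2;\;\langle w-z,(1,0)\rangle\leq b,\;\langle w-z,z/|z|\rangle\leq b\big\}.
\]
Its opening is $\pi-\theta$, where $\theta:=\arctan\sqrt{\delta/h}\leq\pi/4$. Its apex is at distance
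$b/\cos(\theta/2)\leq2b\leq r/4$ from $z$. At time $\zeta$, the distance from $U$ to the apex is
therefore at least $r/2$. Mapping the wedge conformally onto a half-plane gives
\[
P\leq C\,(4b/r)^{\pi/(\pi-\theta)} .
\]
To conclude, note that $4b/r\leq4\eta/\delta$ and that
$\pi/(\pi-\theta)\geq1+\theta/\pi\geq1+\frac14\sqrt{\delta/h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThLaw}]
We use the coupling of Fact~\ref{FactKnown}(i). For large $t$, set
\begin{equation}\label{Scales}
\delta_t:=t^{1/2}(\log t)^{-3/2},\qquad H_t:=t^{1/2}(\log t)^{1/10},\qquad
\eps_t:=t(\log t)^{-1/10},
\end{equation}
and also $\rho_t:=t^{1/4}$ and $\Delta_t:=t^{3/8}(\log t)^2$. We claim that, almost surely, the
following hold for $t=2^k$ and all large $k$.
\begin{enumerate}
\item[(a)] $\sup_{s\leq t}|B_s|\leq H_t$ and $L^*_t\leq H_t/2$.
\item[(b)] $|L^x_s-L^y_s|\leq\Delta_t$ whenever $s\leq t$ and $|x-y|\leq\rho_t$.
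\item[(c)] $|\xi(x,s)-L^x_s|\leq\Delta_t$ and $|\xi^*(s)-L^*_s|\leq2\Delta_t$ for all $s\leq t$ and
$x\in\Z$.
\item[(d)] The event of Lemma~\ref{Wedge}, with $\delta=\delta_t$ and $\eta=4\Delta_t$, fails for all
$x\in\rho_t\Z\cap[-H_t,H_t]$ and all $h\in\delta_t\Z\cap[\delta_t,H_t]$.
\item[(e)] $\Phi_{3\delta_t}(f,s)\leq\Phi(f,s)+2\eps_t$ for all $s\leq t$ and $f\in\{L^*,\xi^*\}$.
\end{enumerate}
Item (a) follows from Fact~\ref{FactKnown}(iii) and the Borel--Cantelli lemma. For (b), rescale time to
$[0,1]$. By (a), only $O(\log t)$ intervals $[m,m+1]$ with $m\in\Z$ are then visited. Apply
Fact~\ref{FactKnown}(ii) to each of them, from its hitting time on, with $\rho=t^{-1/4}$ and
$z=(\log t)^2/2$. The resulting bounds are summable in $k$. Item (c) follows from
Fact~\ref{FactKnown}(i), monotonicity in time and (b). By Lemma~\ref{Wedge}, (d) fails with probability
at most
\[
C\,\frac{H_t^2}{\rho_t\delta_t}\Big(\frac{4\Delta_t}{\delta_t}\Big)^{2+\frac12(\log t)^{-4/5}}
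\leq C(\log t)^9\exp\big(-(\log t)^{1/5}/C\big).
\]
By Lemma~\ref{TwoPlateaus}, the probability that (e) fails while (a) and (c) hold is at most
$CH_t\delta_t/\eps_t=C(\log t)^{-13/10}$. These two bounds are also summable in $k$, which proves the
claim.

Now let $t/2<n\leq t$, and suppose that a site $z$ is favourite throughout $[i,j]\subset[0,n]$. Let $x$
be a point of $\rho_t\Z$ nearest to $z$. By (b) and (c),
\begin{equation}\label{NearLead}
L^*_s\leq L^x_s+4\Delta_t\qquad\text{for all }s\in[i,j].
\end{equation}
Assume that $L^x_j-L^x_i>2\delta_t$. Then some $h\in\delta_t\Z$ satisfies
$L^x_i<h<h+\delta_t<L^x_j$. Both $\tau^x_h$ and $\tau^x_{h+\delta_t}$ lie in $[i,j]$, and (a) gives
$|x|\leq H_t$ and $h\leq H_t$. So \eqref{NearLead} contradicts (d). It follows that
$L^*_j-L^*_i\leq2\delta_t+4\Delta_t\leq3\delta_t$, and by (e)
\[
\beta(n)\leq\Phi_{3\delta_t}(L^*,n)\leq F_n+2\eps_t .
\]
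Conversely, a favourite site stays favourite as long as $\xi^*$ is constant, so
$\Phi(\xi^*,n)\leq\beta(n)+1$. By (c) and (e),
\[
F_n\leq\Phi_{3\delta_t}(\xi^*,n)\leq\beta(n)+1+2\eps_t .
\]
This proves \eqref{StrongApprox}. Since $F_n/n$ has the law of $F_1$, the convergence in law follows.
\end{proof}

\subsection{Proof of Theorem \ref{ThTails}: the lower tail}\label{SecLower}

By scaling, $\P(F_1\leq1/t)=\P(F_t\leq1)$. We begin with the lower bound.

\begin{lemm}\label{Forward}
For all $t>0$, $\P(F_t\leq1)\geq e^{-\gamma t}$.
\end{lemm}

\begin{proof}
Let $A$ be a finite set containing $0$. Put $\sigma_0:=0$ and, as long as $\sigma_k<\infty$,
\[
a_k:=B_{\sigma_k},\qquad\sigma_{k+1}:=\inf\{s>\sigma_k;\;L^A_s>L^{a_k}_s\}.
\]
At time $\sigma_{k+1}$, another site of $A$ is overtaking $a_k$, so $B$ is at that site. Hence
$a_{k+1}\in A\setminus\{a_k\}$, and $L^A=L^{a_k}$ on $[\sigma_k,\sigma_{k+1}]$. Since $B$ is
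continuous, $\sigma_k\geq t$ after finitely many steps.

Almost surely, $L^{a_k}$ increases immediately after $\sigma_k$, so no plateau of $L^A$ has $\sigma_k$
in its interior. Inside $[\sigma_k,\sigma_{k+1}]$, the open plateaus of $L^A$ are the open intervals on
which $B$ avoids $a_k$. Apply the second inequality of Lemma~\ref{Tilt} to
$B_{\sigma_k+\cdot}-a_k$, given $\mathcal F_{\sigma_k}$. It shows that
\[
e^{\gamma(\sigma_k\wedge t)}\,\un_{\{\Phi(L^A,\sigma_k\wedge t)\leq1\}},\qquad k\geq0,
\]
is a bounded submartingale. Therefore $\P(\Phi(L^A,t)\leq1)\geq e^{-\gamma t}$.

Let $\eps>0$ and $H\geq\delta>0$. By continuity of local times, we can choose $A$ so that
$\sup_{s\leq t}(L^*_s-L^A_s)\leq\delta$ with probability at least $1-\delta$. On that event,
$F_t\leq\Phi_\delta(L^A,t)$. The constant in Lemma~\ref{TwoPlateaus} does not depend on $A$, so
\[
\P(F_t\leq1+2\eps)\geq e^{-\gamma t}-\delta-CH\delta/\eps-\P(L^*_t>H).
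\]
Let $\delta\to0$, then $H\to\infty$, then $\eps\to0$.
\end{proof}

Time reversal turns a maximum of local times into a minimum. For a minimum, the inequality goes the
other way.

\begin{lemm}\label{Backward}
Let $W$ be a Brownian motion with any starting point and with local times $\Lambda^a_s$. Let
$A\subset\R$ be finite and non-empty, let $g\in\R^A$, and set $m(s):=\min_{a\in A}(g_a+\Lambda^a_s)$.
Then, for all $t>2$,
\[
\P\big(\Phi(m,t)\leq1\big)\leq e^{-\gamma(t-2)} .
\]
\end{lemm}

\begin{proof}
Let $t':=t-2$ and $\sigma_0:=0$, and let $a_0$ attain the minimum $m(0)$. Suppose that $\sigma_k<t'$
and that $a_k$ attains $m(\sigma_k)$. Define
\begin{align*}
\Gamma_k(s)&:=\min_{a\in A\setminus\{a_k\}}(g_a+\Lambda^a_s)-(g_{a_k}+\Lambda^{a_k}_s),\\
\sigma_{k+1}&:=\inf\big\{s\geq\sigma_k;\;W_s=a_k\text{, and }\Gamma_k(s)\leq0\text{ or }s\geq t'\big\},
\end{align*}
with $\min\varnothing=+\infty$. The function $\Gamma_k$ is continuous, it is non-negative at $\sigma_k$,
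and it does not decrease while $W$ avoids $a_k$. Hence $\Gamma_k\geq0$ on $[\sigma_k,\sigma_{k+1}]$,
that is,
\begin{equation}\label{Minimiser}
m=g_{a_k}+\Lambda^{a_k}\quad\text{on }[\sigma_k,\sigma_{k+1}].
\end{equation}
If $\sigma_{k+1}<t'$, then $\Gamma_k(\sigma_{k+1})=0$, and we let $a_{k+1}$ be the smallest site other
than $a_k$ that attains $m(\sigma_{k+1})$. Since $W_{\sigma_{k+1}}=a_k\neq a_{k+1}$ and $W$ is
continuous, there is a first index $N$ with $\sigma_N\geq t'$. Put $\sigma_k:=\sigma_N$ for $k>N$.

Let $O_k$ be the event that, for each $i<k\wedge N$, every subinterval of $[\sigma_i,\sigma_{i+1}]$ on
which $W$ avoids $a_i$ has length at most $1$. For $k<N$, the time $\sigma_{k+1}$ is the first visit to
$a_k$ at or after the bounded stopping time $\sigma_{k+1}\wedge t'$. By the first inequality of
Lemma~\ref{Tilt}, $(e^{\gamma\sigma_k}\un_{O_k})_{k\geq0}$ is a supermartingale. Fatou's lemma gives
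$\P(O_N)\leq e^{-\gamma t'}$.

A maximal subinterval of $[\sigma_i,\sigma_{i+1}]$ on which $W$ avoids $a_i$ starts no later than $t'$,
and it is a plateau of $m$ by \eqref{Minimiser}. Thus $\{\Phi(m,t)\leq1\}\subset O_N$.
\end{proof}

The next lemma will bound the number of colours in Lemma~\ref{Symmetric}.

\begin{lemm}\label{Range}
For every $\alpha>0$,
\[
\lim_{t\to\infty}\frac1t\log\P\Big(F_t\leq1,\;\sup_{s\leq t}|B_s|\geq\alpha t\Big)=-\infty .
\]
\end{lemm}

\begin{proof}
We first show that, for $s,H>0$ and $k:=\lfloor s/3\rfloor$,
\begin{equation}\label{Simplex}
\P(F_s\leq1,\;L^*_s\leq H)\leq H^k/k!\,.
\end{equation}
For $0\leq i<k$, let $X_i$ be the local time that $B$ gains, in the unit of time following
$D(3i)\wedge(3i+1)$, at the site it occupies at that moment. The $X_i$ are i.i.d.\ with the law of
$|B_1|$, whose density is at most $1$. If $F_s\leq1$, then $D(3i)\leq3i+1$ for all $i<k$, and hence
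$\sum_iX_i\leq L^*_s$. This gives \eqref{Simplex}.

By symmetry, it suffices to treat the event $\{F_t\leq1,\,\sup_{s\leq t}B_s\geq\alpha t\}$. Fix
$\kappa\in(0,1)$ and $b\geq4$. Put $u:=16b/\alpha$, and choose $H$ such that
$\P(L^*_u>H)\leq e^{-b^2/4}$. Let $q:=\lfloor\alpha t/(4b)\rfloor$ and $y_i:=\alpha t/2+2ib$. Let
$\theta_i$ and $\theta'_i$ be the hitting times of $y_i$ and $y_i+b$. The pieces of path on
$[\theta_i,\theta_{i+1}]$, $0\leq i<q$, are i.i.d.\ after translation. Call the $i$-th piece
\emph{unusual} if one of the following holds:
\begin{itemize}
\item $|B-B_{\theta'_i}|$ reaches $b$ during $[\theta'_i,\theta'_i+2]$;
\item the piece lasts at most $u$, and its own maximal local time exceeds $H$.
\end{itemize}
This property depends only on the piece, and it has probability at most $3e^{-b^2/4}$.

Suppose that
\[
F_t\leq1,\qquad\sup_{s\leq t}B_s\geq\alpha t,\qquad\sup_{s\leq\kappa t}B_s<\alpha t/2,\qquad
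L^*_{\kappa t}>H .
\]
Then $\kappa t<\theta_0$ and $\theta_q\leq t$. For large $t$, at most $t/u\leq q/2$ pieces last longer
than $u$. Every other piece is unusual. If not, $B$ would stay above $y_i$ during
$[\theta'_i,\theta'_i+2]\subset[\theta_i,\theta_{i+1}]$. All the local time above $y_i$ comes from the
$i$-th piece at that stage, so it is at most $H<L^*$. Then $L^*$ would have a plateau of length $2$.

Consequently,
\[
\P\Big(F_t\leq1,\;\sup_{s\leq t}B_s\geq\alpha t\Big)
\leq e^{-\alpha^2t/(8\kappa)}+\P(F_{\kappa t}\leq1,\,L^*_{\kappa t}\leq H)
+2^q\big(3e^{-b^2/4}\big)^{q/2}.
\]
By \eqref{Simplex}, the middle term decays faster than any exponential. The exponential rates of the
other two tend to $-\infty$ as $\kappa\to0$ and $b\to\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{LowerTail}]
By Lemma~\ref{Forward}, it remains to show that
$\limsup_{t\to\infty}t^{-1}\log\P(F_t\leq1)\leq-\gamma$. Fix $\eps\in(0,1/2)$ and put $c:=1+2\eps$.
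Fix an integer $K\geq10$ so large that
\[
p:=100K\,e^{-\gamma K/c}\leq1 .
\]
Since $F$ is non-decreasing, we may take $t=(K+1)M$ with $M$ an integer tending to infinity.

\medskip\noindent\textbf{Step 1}: blocks.

Let $\zeta_0:=0$ and $\zeta_j:=\inf\{s\geq\zeta_{j-1}+K;\;B_s\in K^{-1}\Z\}$. The $j$-th block starts
at $x_j:=B_{\zeta_{j-1}}$ and has shape
\[
\omega_j:=\big(B_{\zeta_{j-1}+s}-x_j;\;0\leq s\leq\zeta_j-\zeta_{j-1}\big).
\]
The shapes are i.i.d. For a shape $\omega$, we write $\zeta$ for its duration and $\ell^x_s$ for its
local times.

For $\delta>0$, call the $j$-th block \emph{rising} if $L^*_{s+c}-L^*_s>6\delta$ for all
$s\in[\zeta_{j-1},\zeta_{j-1}+K-c]$. Suppose that this inequality fails at some $s$, although $L^*$ has
no plateau longer than $1$ in $[\zeta_{j-1},\zeta_{j-1}+K]$. Take $u\in[s,s+\eps]$ with
$u-\zeta_{j-1}\in\eps\Z$. Then $D(u)\leq u+1$, so $[D(u),D(u)+\eps]\subset[s,s+c]$, and $L^*$ grows by
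at most $6\delta$ on this interval. By \eqref{Record} and a union bound over $u$, this situation has
conditional probability at most $CK\delta\eps^{-3/2}$ given $\mathcal F_{\zeta_{j-1}}$. We fix $\delta$
so that this is at most $\frac12e^{-K/\eps}$.

Call a shape \emph{regular} if
\[
\sup_s|\omega(s)|\leq R,\qquad\sup_x\ell^x_\zeta\leq R,\qquad
|\ell^x_s-\ell^y_s|\leq\delta\ \text{ for }s\leq\zeta\text{ and }|x-y|\leq\rho .
\]
We fix a large $R\in\delta\Z$ and a small $\rho>0$ such that a shape is irregular with probability at
most $\frac12e^{-K/\eps}$.

Consider the events
\begin{align*}
\mathcal E_1&:=\{\zeta_M>t\},\qquad
\mathcal E_2:=\Big\{\sum_{j\leq M}|x_{j+1}-x_j|>2KM\Big\},\\
\mathcal E_3&:=\{F_t\leq1,\;\zeta_M\leq t,\;
\text{more than }\eps M\text{ of the first }M\text{ blocks are irregular or not rising}\}.
\end{align*}
The time $\zeta_1-K$ is an exit time from an interval of length $1/K$, so
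$\E[e^{K(\zeta_1-K)}]\leq1/\cos((2K)^{-1/2})\leq2$. Also $\E[e^{|x_2|}]\leq3e^{K/2}$. We use the
exponential Markov inequality for $\mathcal E_1$ and $\mathcal E_2$. For $\mathcal E_3$, we use a union
bound over the set of blocks concerned and successive conditioning. This gives
\begin{equation}\label{Exceptional}
\P(\mathcal E_i)\leq3^Me^{-KM},\qquad i=1,2,3 .
\end{equation}

\medskip\noindent\textbf{Step 2}: a finite family of unlikely sets.

Fix a finite set $A\subset[-R,R]$ such that every point of $[-R,R]$ is within $\rho$ of $A$. Let
$\mathcal P:=(\delta\Z\cap[-R,0])^A$. For $g\in\mathcal P$ and a shape $\omega$, set
\[
m_g(s):=\max_{a\in A}\big(g_a-\ell^a_\zeta+\ell^a_s\big),\qquad
G_g:=\{\omega;\;\Phi(m_g,K)\leq c\}.
\]
We claim that
\begin{equation}\label{Small}
\P(\omega_1\in G_g)\leq p\qquad\text{for all }g\in\mathcal P .
\end{equation}
Condition on $B_K=y$ and on the path after time $K$. This fixes the numbers
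$g'_a:=\ell^a_\zeta-\ell^a_K-g_a$. The process $W_s:=B_{K-s}$ is then a Brownian bridge from $y$ to $0$,
with local times $\Lambda^a_s=\ell^a_K-\ell^a_{K-s}$, and
\[
-m_g(K-s)=\min_{a\in A}\big(g'_a+\Lambda^a_s\big).
\]
Let $\varphi_s$ be the centred Gaussian density of variance $s$. On $[0,K-1]$, the law of $W$ has
density $\varphi_1(W_{K-1})/\varphi_K(y)\leq1/\varphi_K(y)$ with respect to that of Brownian motion
started from $y$. We apply Lemma~\ref{Backward}, with time rescaled by $c$, and integrate over
$|y|\leq2K$. Since $\gamma<1$,
\[
\P(\omega_1\in G_g)\leq\P(|B_K|>2K)+4K\,e^{-\gamma((K-1)/c-2)}
\leq e^{-2K}+4e^3K\,e^{-\gamma K/c}\leq p .
\]

\medskip\noindent\textbf{Step 3}: the local times at the end of a block select one of these sets.

For a continuous function $\psi$ on $\R$ and $a\in A$, put
\[
\psi^*:=\max_{|x|\leq R}\psi(x),\qquad\psi_a:=\max\{\psi(x);\;|x|\leq R,\;|x-a|\leq\rho\}.
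\]
Let $[\psi]\in\mathcal P$ be the vector whose $a$-th coordinate is $\max(\psi_a-\psi^*,-R)$, rounded
down to $\delta\Z$. The local times at the end of the $j$-th block, seen from its starting point, are
\begin{equation}\label{Additive}
\psi_j(x):=L^{x_j+x}_{\zeta_j}=\sum_{i\leq j}\ell^{\,x+x_j-x_i}_{\zeta}(\omega_i).
\end{equation}
We claim that
\begin{equation}\label{Select}
\text{if the $j$-th block is regular and rising, then }\omega_j\in G_{[\psi_j]} .
\end{equation}
Write $\psi=\psi_j$, $g=[\psi]$ and $\ell=\ell(\omega_j)$, and let
\[
\bar m(s):=\max_{|x|\leq R}L^{x_j+x}_{\zeta_{j-1}+s}
=\max_{|x|\leq R}\big(\psi(x)-\ell^x_\zeta+\ell^x_s\big),\qquad 0\leq s\leq K .
\]
The block stays within distance $R$ of $x_j$, so $L^*_{\zeta_{j-1}+s}$ is the maximum of $\bar m(s)$
and a constant. Hence $\bar m(s+c)-\bar m(s)>6\delta$ for all $s\leq K-c$.

By regularity, $\bar m(s)-\psi^*$ is within $2\delta$ of
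$\max_a(\psi_a-\psi^*-\ell^a_\zeta+\ell^a_s)$. This last maximum is at least $-R$, because
$\psi_a=\psi^*$ for some $a$. It is therefore unchanged if $\psi_a-\psi^*$ is replaced by
$\max(\psi_a-\psi^*,-R)$. Rounding changes it by at most $\delta$. So
$|\bar m-\psi^*-m_g|\leq3\delta$ on $[0,K]$, and $m_g(s+c)>m_g(s)$ for all $s\leq K-c$. This proves
\eqref{Select}.

\medskip\noindent\textbf{Step 4}: conclusion.

Let $r:=\#\mathcal P$ and $\alpha:=2^{-r}/(4K(K+1))$. By Lemma~\ref{Range}, the event
$\mathcal E_4:=\{F_t\leq1,\,\sup_{s\leq t}|B_s|\geq\alpha t\}$ has probability at most $e^{-KM}$ for
large $M$.

Suppose that $F_t\leq1$ and that none of $\mathcal E_1,\ldots,\mathcal E_4$ occurs. The sequence
$(x_j)_{j\leq M}$ then takes its values in $K^{-1}\Z\cap[-\alpha t,\alpha t]$. This set has
$q\leq2\alpha Kt+1$ points, so $q2^r\leq M$ for large $M$. Since $\mathcal E_2$ fails, the sequence is
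one of at most
\[
2^M\binom{2K^2M+M}{M}\leq(12K^2)^M
\]
possibilities. Finally, by \eqref{Select}, there is a set $J$ with $\#J\geq(1-\eps)M$ such that
$\omega_j\in G_{[\psi_j]}$ for all $j\in J$.

Fix one such deterministic sequence $(x_j)$ and one such set $J$. Define $\psi_j$ by the sum in
\eqref{Additive}, with these deterministic $x_i$. Drop the requirement that they be the actual starting
points of the blocks, which only enlarges the event. Give the index $j$ the colour $x_j$. Then
$[\psi_j]$ is a function of $(\omega_1,\ldots,\omega_j)$ that is invariant under colour-preserving
permutations. By Lemma~\ref{Symmetric} and \eqref{Small},
\[
\P\big(\omega_j\in G_{[\psi_j]}\text{ for all }j\in J\big)\leq4^Mp^{(1-\eps)M}.
\]
We sum over $(x_j)$ and $J$ and use \eqref{Exceptional}. For large $M$,
\[
\P(F_t\leq1)\leq4\cdot3^Me^{-KM}+(96K^2)^Mp^{(1-\eps)M}.
\]
Hence
\[
\limsup_{t\to\infty}\frac1t\log\P(F_t\leq1)
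\leq\frac{\max\big(\log3-K,\;\log(96K^2)+(1-\eps)\log p\big)}{K+1}.
\]
As $K\to\infty$, the right-hand side tends to $-\gamma(1-\eps)/(1+2\eps)$. Let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{ThTails}: the upper tail}\label{SecUpper}

Put $\lambda:=2\jz^2$ and $Q(t):=\P(L^*_t<1)$. By Fact~\ref{FactKnown}(iv) and scaling,
$Q(t)=e^{-\lambda t+o(t)}$. We need the same estimate for a path that hardly goes below its starting
point.

\begin{lemm}\label{OneSided}
As $t\to\infty$, $\P\big(L^*_t<1,\;\min_{[0,t]}B>-t^{-1/2}\big)\geq e^{-\lambda t+o(t)}$.
\end{lemm}

\begin{proof}
Let $w:=t^{-1/2}$ and $Q_w(s):=\P(L^*_s<1,\,\min_{[0,s]}B>-w)$. Divide $[0,2t]$ into
$\lceil t^5\rceil$ equal intervals. For large $t$, with probability at least $1-e^{-t^2}$, the
oscillation of $B$ on each of them is less than $w$. Then some division point $s$ satisfies
$B_s<\min_{[0,2t]}B+w$. The paths $B_{s-\cdot}-B_s$ and $B_{s+\cdot}-B_s$ are independent Brownian
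motions, so
\[
Q(2t)\leq e^{-t^2}+\sum_sQ_w(s)\,Q_w(2t-s).
\]
For $s\geq t$, the Markov property at time $t$ bounds the summand by
\[
Q_w(t)\,Q(s-t)\,Q(2t-s)\leq Q_w(t)\,e^{-\lambda t+o(t)},
\]
uniformly in $s$. The case $s\leq t$ is symmetric. The sum has polynomially many terms and
$Q(2t)=e^{-2\lambda t+o(t)}$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{UpperTail}]
Let $x<1/2$. If $F_1\geq1-x$, then $L^*$ is constant on $[x,1-x]$. No site can then gain more than
$L^*_x$ of local time during this interval. With $X,X'$ independent copies of $L^*_1$, this gives
\[
\P(F_1\geq1-x)\leq\P\Big(X/X'\geq\sqrt{(1-2x)/x}\Big).
\]
Now $2\jz X/X'\leq X^2/2+2\jz^2/X'^2$. By Fact~\ref{FactKnown}(iii) and (iv),
$\E[e^{2\vartheta\jz X/X'}]<\infty$ for every $\vartheta<1$. Markov's inequality gives the upper bound
in \eqref{UpperTail}.

For the lower bound, fix $\kappa\in(0,1)$. For large $t$, let $u:=1/(2\lambda t)$ and $w:=t^{-1/2}$. We
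ask $B$ to do three things in succession.
\begin{enumerate}
\item[(1)] We have $\tau_{1+\kappa}\leq u$, and $B\leq w$ up to time $\tau_{1+\kappa}$.
\item[(2)] Then $B$ reaches $2w$ within time $\kappa u$, and meanwhile no site gains more than $\kappa$
of local time.
\item[(3)] For the next $t$ units of time, $B$ stays above $w$ and every site gains less than $1$ of
local time.
\end{enumerate}
By excursion theory, the second condition in (1) has probability $e^{-(1+\kappa)/(2w)}=e^{o(t)}$.
Conditioning on it removes the excursions higher than $w$ from a Poisson process, and so makes
$\tau_{1+\kappa}$ stochastically smaller. Hence (1) has probability at least
\[
e^{o(t)}\,\P(|B_u|\geq1+\kappa)=e^{-(1+\kappa)^2\lambda t+o(t)} .
\]
Since $w^2=2\lambda u$ and $u\to0$, the conditional probability of (2) is bounded away from $0$. By
Lemma~\ref{OneSided}, that of (3) is at least $e^{-\lambda t+o(t)}$.

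During (3), the sites visited have local time less than $1+\kappa\leq L^*$. So $L^*$ is constant, and
$F_{t+(1+\kappa)u}\geq t$. Let $x:=(1+\kappa)u/t$, so that $\lambda t=\jz\sqrt{(1+\kappa)/x}$. By
scaling,
\[
\log\P(F_1\geq1-x)\geq\log\P\Big(F_1\geq\frac1{1+x}\Big)
\geq-\big(1+(1+\kappa)^2+o(1)\big)\,\jz\sqrt{\frac{1+\kappa}{x}} .
\]
Let $x\to0$ and then $\kappa\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{ThLIL}}\label{SecLIL}

By \eqref{StrongApprox}, it suffices to prove \eqref{LIL1} and \eqref{LIL2} with $F_n$ in place of
$\beta(n)$. Set
\[
a_1(t):=\frac{\gamma t}{\log\log t},\qquad a_2(t):=\frac{4\jz^2t}{(\log\log t)^2}.
\]
For fixed $b>0$, Theorem~\ref{ThTails} gives, as $t\to\infty$,
\begin{equation}\label{Probas}
\P\big(F_t\leq b\,a_1(t)\big)=(\log t)^{-1/b+o(1)},\qquad
\P\big(t-F_t\leq b^2a_2(t)\big)=(\log t)^{-1/b+o(1)} .
\end{equation}

\medskip\noindent\textbf{Step 1}: lower bounds in \eqref{LIL1} and \eqref{LIL2}.

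If $b<1$, both probabilities in \eqref{Probas} are summable along $t=\theta^k$, for every $\theta>1$.
The functions $F_t$ and $t-F_t$ are non-decreasing. By the Borel--Cantelli lemma, almost surely
\[
\liminf_{t\to\infty}\frac{F_t}{a_1(t)}\geq\frac b\theta,\qquad
\liminf_{t\to\infty}\frac{t-F_t}{a_2(t)}\geq\frac{b^2}\theta .
\]
Let $b\uparrow1$ and $\theta\downarrow1$.

\medskip\noindent\textbf{Step 2}: upper bounds in \eqref{LIL1} and \eqref{LIL2}.

Fix $1<b'<b$, and let $t_k:=\lceil\exp(k^{b'})\rceil$ and $s_k:=t_k-t_{k-1}$. The ratio $t_{k-1}/t_k$
decays faster than any power of $1/\log t_k$. Let $f_k$ be the maximal local time process of
$B_{t_{k-1}+\cdot}-B_{t_{k-1}}$, and let $F^{(k)}:=\Phi(f_k,s_k)$. These variables are independent, and
$F^{(k)}$ has the law of $F_{s_k}$. By \eqref{Probas} and the second Borel--Cantelli lemma, almost
surely each of the events
\begin{equation}\label{InfOften}
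\{F^{(k)}\leq b\,a_1(s_k)\},\qquad\{s_k-F^{(k)}\leq b^2a_2(s_k)\}
\end{equation}
occurs for infinitely many $k$.

We now compare $F^{(k)}$ with $F_{t_k}$, using the notation \eqref{Scales}. We have
$0\leq L^*_{t_{k-1}+s}-f_k(s)\leq L^*_{t_{k-1}}$ for all $s\geq0$. By Fact~\ref{FactKnown}(iii), almost
surely $L^*_{t_{k-1}}\leq\delta_{t_k}$ and $L^*_{t_k}\leq H_{t_k}$ for all large $k$. For such $k$,
\[
F^{(k)}\leq\Phi_{\delta_{t_k}}(L^*,t_k),\qquad
F_{t_k}\leq t_{k-1}+\Phi_{\delta_{t_k}}(f_k,s_k).
\]
Apply Lemma~\ref{TwoPlateaus} to $L^*$ and to $f_k$. Since $\sum_k(\log t_k)^{-13/10}<\infty$, almost
surely for all large $k$,
\[
|F_{t_k}-F^{(k)}|\leq t_{k-1}+2\eps_{t_k}=o\big(a_2(t_k)\big).
\]
Together with \eqref{InfOften}, this gives $\liminf_nF_n/a_1(n)\leq b$ and
$\liminf_n(n-F_n)/a_2(n)\leq b^2$. Let $b\downarrow1$.

\medskip\noindent\textbf{Step 3}: proof of \eqref{LIL3}.

If some site is favourite throughout $[n,j]$, then $j-\beta(j)\leq n$. By \eqref{LIL2}, almost surely
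$e(n)$ is finite for all $n$, and $n\geq(1-o(1))\,a_2(e(n))$. Since $e(n)\geq n$, this implies
$\log\log e(n)\sim\log\log n$, and the upper bound in \eqref{LIL3} follows.

Conversely, by \eqref{LIL2} there are integers $m\to\infty$ along which
$n:=m-\beta(m)\sim a_2(m)$. An interval $[i,j]$ that realises $\beta(m)$ has $i\leq n$ and
$j\geq\beta(m)\sim m$. Hence
\[
e(n)\geq(1-o(1))\,m=(1-o(1))\,\frac{n(\log\log n)^2}{4\jz^2},
\]
which completes the proof.\qed

\begin{thebibliography}{HLOZ24}

\bibitem[Bas13]{Bas13} R.~F. Bass. The rate of escape of the most visited site of Brownian motion.
arXiv:1303.2040.

\bibitem[BG85]{BG85} R.~F. Bass and P.~S. Griffin. The most visited site of Brownian motion and simple
random walk. \emph{Z. Wahrsch. Verw. Gebiete}, 70:417--436, 1985.

\bibitem[CER85]{CER85} E.~Cs\'aki, P.~Erd\H{o}s and P.~R\'ev\'esz. On the length of the longest
excursion. \emph{Z. Wahrsch. Verw. Gebiete}, 68:365--382, 1985.

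\bibitem[CF86]{CF86} E.~Cs\'aki and A.~F\"oldes. How small are the increments of the local time of a
Wiener process? \emph{Ann. Probab.}, 14:533--546, 1986.

\bibitem[CRS00]{CRS00} E.~Cs\'aki, P.~R\'ev\'esz and Z.~Shi. Favourite sites, favourite values and jump
sizes for random walk and Brownian motion. \emph{Bernoulli}, 6:951--975, 2000.

\bibitem[CS98]{CS98} E.~Cs\'aki and Z.~Shi. Large favourite sites of simple random walk and the Wiener
process. \emph{Electron. J. Probab.}, 3, 1998.

\bibitem[Cs\'a89]{Csa89} E.~Cs\'aki. An integral test for the supremum of Wiener local time.
\emph{Probab. Theory Related Fields}, 83:207--217, 1989.

\bibitem[Csi98]{Csi98} I.~Csisz\'ar. The method of types. \emph{IEEE Trans. Inform. Theory},
44:2505--2523, 1998.

\bibitem[DS18]{DS18} J.~Ding and J.~Shen. Three favorite sites occurs infinitely often for
one-dimensional simple random walk. \emph{Ann. Probab.}, 46:2545--2561, 2018.

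\bibitem[ER84]{ER84} P.~Erd\H{o}s and P.~R\'ev\'esz. On the favourite points of a random walk. In
\emph{Mathematical Structures, Computational Mathematics, Mathematical Modelling 2}, pages 152--157.
Sofia, 1984.

\bibitem[ER87]{ER87} P.~Erd\H{o}s and P.~R\'ev\'esz. Problems and results on random walks. In
\emph{Mathematical Statistics and Probability Theory, Vol.~B}, pages 59--65. Reidel, 1987.

\bibitem[HLOZ24]{HLOZ24} C.~Hao, X.~Li, I.~Okada and Y.~Zheng. Favorite sites for simple random walk in
two and more dimensions. arXiv:2409.00995.

\bibitem[Kag24]{Kag24} A.~Kagan. Genealogy in critical generations of a diffusive random walk in random
environment on trees. arXiv preprint, October 2024.

\bibitem[Kes65]{Kes65} H.~Kesten. An iterated logarithm law for local time. \emph{Duke Math. J.},
32:447--456, 1965.

\bibitem[LS04]{LS04} M.~A. Lifshits and Z.~Shi. The escape rate of favorite sites of simple random walk
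and Brownian motion. \emph{Ann. Probab.}, 32:129--152, 2004.

\bibitem[R\'ev81]{Rev81} P.~R\'ev\'esz. Local time and invariance. In \emph{Analytical Methods in
Probability Theory}, Lecture Notes in Math. 861, pages 128--145. Springer, 1981.

\bibitem[R\'ev90]{Rev90} P.~R\'ev\'esz. \emph{Random Walk in Random and Non-Random Environments}. World
Scientific, 1990.

\bibitem[RY99]{RY99} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Third
edition, Springer, 1999.

\bibitem[ST00]{ST00} Z.~Shi and B.~T\'oth. Favourite sites of simple random walk. \emph{Period. Math.
Hungar.}, 41:237--249, 2000.

\bibitem[T\'ot01]{Tot01} B.~T\'oth. No more than three favorite sites for simple random walk.
\emph{Ann. Probab.}, 29:484--503, 2001.

\end{thebibliography}

\end{document}
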